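\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Sharp Area Growth of Spheres in Sol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Write $A_r$ for the area of a metric sphere of radius $r$ in Sol, with the metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$. We prove that $A_r/(\cosh r-1)$ increases strictly from $8\pi$ to $4\pi^2$ as $r$ goes from $0$ to $\infty$. In particular $A_r<2\pi^2e^r$ for every $r>0$, and the constant $2\pi^2$ is optimal. We also find the next terms in the asymptotic expansion of $A_r$.
\end{abstract}

\section{Introduction}

The Thurston geometry Sol is $\R^3$ with the homogeneous metric
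$$e^{-2z}dx^2+e^{2z}dy^2+dz^2.$$
Its geodesics are well understood. Grayson [{\bf G}] described them through a Hamiltonian flow on the $2$-sphere, and Troyanov [{\bf T1}] integrated them with elliptic functions. See also [{\bf CMST}] and [{\bf T2}]. Coiculescu and Schwartz [{\bf CS}] determined which geodesic segments minimize distance.

Let $A_r$ be the area of a metric sphere of radius $r$. Using [{\bf CS}], Schwartz [{\bf S}] showed that
$$4\pi(\cosh r-1)<A_r<20\pi e^r,$$
where the upper bound holds beyond an unspecified radius. The two sides differ asymptotically by a factor of $10$. Since then Garcia-Lara [{\bf GL}] has computed the volume entropy of a family of groups containing Sol, and Fujiwara [{\bf F}] has applied Schwartz's bound to maximal inequalities. We know of no published improvement of the bound itself. Here we find the optimal constants on both sides, for all radii at once.

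\begin{theorem}[Main]
\label{main}
The function $A_r/(\cosh r-1)$ is strictly increasing on $(0,\infty)$. It tends to $8\pi$ as $r\to0$ and to $4\pi^2$ as $r\to\infty$. Hence
$$8\pi(\cosh r-1)<A_r<4\pi^2(\cosh r-1)<2\pi^2e^r$$
for every $r>0$, and none of the three constants can be improved.
\end{theorem}

The limit at infinity comes from a finer statement. In it, $G$ is Catalan's constant $\sum_{n\geq0}(-1)^n(2n+1)^{-2}$.

\begin{theorem}[Expansion]
\label{expansion}
As $r\to\infty$,
$$A_r=2\pi^2e^r-(4r+8+4\pi^2-32G)\,e^{r/2}+O(r^3).$$
\end{theorem}

The volume of a ball is ${\rm Vol}_r=\int_0^rA_p\,dp$. So ${\rm Vol}_r/(\sinh r-r)$ is a weighted average over $[0,r]$ of the function in the Main Theorem, and we get the following.

\begin{corollary}
The function ${\rm Vol}_r/(\sinh r-r)$ increases strictly from $8\pi$ to $4\pi^2$, and
${\rm Vol}_r=2\pi^2e^r-(8r+8\pi^2-64G)e^{r/2}+O(r^4)$.
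\end{corollary}

\noindent
{\bf Remarks:}\newline
(i) Schwartz estimates that his method cannot go below about $7\pi e^r$. The true constant is $2\pi^2\approx6.28\pi$.\newline
(ii) The one substantial result about Sol that we quote is the theorem of [{\bf CS}] stated in \S2.1. We use none of the estimates in [{\bf S}], but we take two ideas from that paper. One is to measure a sphere by projecting it to a plane. The other is to differentiate the endpoints of symmetric geodesic segments with respect to the level set of the Hamiltonian.
\newline

The proof starts from a choice of coordinates in which each level set of the Hamiltonian traces a curve on the sphere whose projection is an ellipse. This turns $A_r$ into the integral of an explicit $1$-form along a segment in a planar region. Green's Theorem then reduces the monotonicity to the signs of four functions. We find these signs by comparing the Hamiltonian flow with the function $\tanh$.

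Here is the plan.
\begin{itemize}
\item In \S2 we recall the geodesic flow, define the functions we need, and compute their derivatives.
\item In \S3 we prove an exact formula for $A_r$.
\item In \S4 we prove the Main Theorem, assuming the Expansion Theorem and a list of inequalities which we call the Sign Lemma.
\item In \S5 we prove the Sign Lemma.
\item In \S6 we prove the Expansion Theorem.
\end{itemize}

\section{Preliminaries}

\subsection{The Geodesic Flow}

Along a unit speed geodesic put $(u,v,w)=(e^{-z}x',e^zy',z')$. This unit vector satisfies
$$u'=uw,\qquad v'=-vw,\qquad w'=v^2-u^2.$$
The product $c=uv$ is constant. The reflections in the planes $x=0$ and $y=0$ are isometries, so we may work in the quarter sphere $u,v>0$. Apart from one point, it is foliated by the loops $uv=c$ with $0<c<1/2$. Put
$$a=\sqrt{1-2c},\qquad b=\sqrt{1+2c},\qquad k=a/b,\qquad \epsilon=ab.$$
Let $S,C,D$ be the Jacobi functions sn, cn, dn of modulus $k$, evaluated at $bt$. The flow on the loop $uv=c$ is given by
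$$\sigma:=v+u=bD,\qquad \delta:=v-u=aC,\qquad w=aS.$$
From now on $u,v,w$ denote this particular solution. We will often use
\begin{equation}
\label{top}
\begin{gathered}
\sigma'=-\delta w,\qquad \delta'=-\sigma w,\qquad w'=\sigma\delta,\qquad w''=-2w(1-w^2),\\
\sigma^2=b^2-w^2,\qquad \delta^2=a^2-w^2.
\end{gathered}
\end{equation}
The period is $4T$, where $T=T(c)=K(k)/b$ and $K$ is the complete elliptic integral of the first kind. We have $T=O(\log(1/c))$ as $c\to0$. Also $dT/dc<0$, and $4T$ decreases from $\infty$ to $\pi\sqrt2$. See [{\bf CS}, \S2].

\begin{theorem}[Coiculescu--Schwartz]
\label{cut}
A geodesic segment of length $r$ with $uv=c\in(0,1/2)$ minimizes distance if and only if $r\leq4T(c)$.
\end{theorem}

It follows in the usual way that the exponential map is an injective local diffeomorphism on the vectors with $r<4T(c)$. At their images the distance from the origin is smooth, and its gradient is the final velocity of the geodesic. The directions with $uv=0$, $|uv|=1/2$ or $4T(|uv|)=r$ form a null set and contribute no area.

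Throughout the paper $t=r/2$. We work in the region
$$\Omega=\{(t,c):\ 0<c<1/2,\ 0<t<2T(c)\}.$$
Its slice at $t$ is an interval $0<c<c(t)$. On $\Omega$ we have $\sigma,w>0$. We call a point of $\Omega$ {\it early} if $t\leq T$ and {\it late} if $t>T$. Thus $\delta\geq0$ at early points and $\delta<0$ at late points. A prime means $\partial/\partial t$ and a dot means $\partial/\partial c$.

\subsection{Auxiliary Functions}

Let $U=\int_0^tu^2$ and $V=\int_0^tv^2$, so that $V-U=w$. Define
$$P=U+V=\int_0^t(1-w^2),\qquad Q=P-4c^2t=\int_0^t(\epsilon^2-w^2),$$
$$X=\frac Vv+\frac Uu=\frac{\sigma P-\delta w}{2c},\qquad
Y=\frac Vv-\frac Uu=\frac{\sigma w-\delta P}{2c},$$
$$\widetilde Y=Y+2c\delta t=\frac{\sigma w-\delta Q}{2c},\qquad
N=\frac w\sigma,\qquad m=\frac\delta\sigma.$$
Direct calculation gives
\begin{equation}
\label{XY}
\begin{gathered}
X'=\sigma+wY,\qquad Y'=\delta+wX,\qquad Y+mX=2N,\\
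N'/N=b^2m/w,\qquad 1+N^2=D^{-2},\qquad m'=-w(1-m^2).
\end{gathered}
\end{equation}
The pair $(X,Y/a)$ solves a linear system whose coefficients are smooth for $0\leq c\leq1/2$. So $Y/a$, like $N/a$, is smooth on this closed range. At $c=0$ we have $Y=N=\sinh t$.

\begin{lemma}
\label{ratio}
On $\Omega$ we have $0<Y\leq X\leq(b/a)Y$ and $\widetilde Y>0$.
\end{lemma}

\startproof
By definition $X>0$ and $X\geq Y$. Let $F=bY-aX$. Equations \ref{top} and \ref{XY} give
$$(a\sigma+b\delta)F'=4cw^2-w(b\sigma+a\delta)F.$$
Here $a\sigma+b\delta=\epsilon(D+C)>0$ on $[0,2T)$, and $F(0)=0$. Hence $F\geq0$. At early points $\widetilde Y\geq Y$. At late points both $\sigma w$ and $-\delta Q$ are positive.
\endproof

\subsection{Differentiation Formulas}

Define
$$\ell_0=-\dot Y/Y,\qquad \ell_1=-\dot N/N.$$

\begin{lemma}
The following identities hold on $\Omega$.
\begin{align}
\ell_1&=\frac{\widetilde Y}{a^2\sigma w}=\frac{w-mQ}{2ca^2w}>0,\label{l1}\\
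\sigma\dot\sigma&=D^2(1+w^2\ell_1),\label{sdot}\\
1-\frac{\ell_0}{D^2\ell_1}&=\frac{a^2(PQ-w^2)}{\sigma^2(w-mP)(w-mQ)},\label{l0}\\
\epsilon^2(Y\ell_0/\sigma)'&=\sigma\delta+X\widetilde Y+w(P-2ct),\label{l0prime}\\
\ell_1\frac{Y'}Y-\ell_0\frac{N'}N&=\frac1{2cY}\Big(\frac Xw-\delta\ell_1\Big).\label{bracket}
\end{align}
\end{lemma}

\startproof
For $t<T$ we have
$$t=\int_0^N\frac{dn}{\sqrt{(1+n^2)(1-2c(1+2n^2))}}.$$
Differentiating in $c$ gives $\dot N/N'=-\int_0^t(b^2+w^2)/(b^2\delta^2)$. On the other hand, Equation \ref{XY} gives $(\widetilde Y/\delta)'=b^2+2w^2/\delta^2=a^2(b^2+w^2)/\delta^2$. Therefore $\dot N=-\widetilde Y/(a^2\sigma^2)$. By analyticity this holds for all $t$, which proves Equation \ref{l1}. Equation \ref{sdot} comes from differentiating $\sigma^2=b^2/(1+N^2)$.

By Equation \ref{l1},
\begin{equation}
\label{aux1}
1-2cw^2\ell_1=m(\sigma\delta+wQ)/a^2.
\end{equation}
Differentiating $m^2=1-4c/\sigma^2$ now gives $\dot m=-2(\sigma\delta+wQ)/(\epsilon^2\sigma^2)$.

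The geodesic from the origin which follows the flow over $[-t,t]$ ends at $(X-Y,X+Y,0)$ with velocity $(u,v,w)$. Its length does not depend on $c$, so the Gauss Lemma gives $\dot X=-m\dot Y$. (This identity appears in [{\bf S}, \S7.3].) Differentiating $Y+mX=2N$, we get $(1-m^2)\dot Y=2\dot N-X\dot m$. That is,
\begin{equation}
\label{aux2}
2c\epsilon^2Y\ell_0=b^2\widetilde Y-X(\sigma\delta+wQ).
\end{equation}
Multiply by $N'/(\epsilon^2N)$ and use Equation \ref{aux1}. The result is
$$2cY\ell_0N'/N=b^2\delta\ell_1-X/w+2cwX\ell_1,$$
and this gives Equation \ref{bracket}. Finally, expanding Equation \ref{aux2} gives
$$4c^2\epsilon^2\,Y\ell_0/\sigma=w(2-w^2-PQ)-\sigma\delta(P+Q).$$
The derivative of this identity is Equation \ref{l0prime}. The right side also equals $(4c^2Y\widetilde Y-a^2(PQ-w^2))/w$, which gives Equation \ref{l0}.
\endproof

\section{The Area Formula}

\subsection{The Ellipse Lemma}

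We use the following coordinates on Sol:
$$\alpha=\frac{ye^{z/2}+xe^{-z/2}}2,\qquad
\beta=\frac{ye^{z/2}-xe^{-z/2}}2,\qquad \nu=\sinh(z/2).$$
The volume element is $4\,d\alpha\,d\beta\,d\nu/\cosh(z/2)$.

Fix $(t,c)\in\Omega$. For $p\in\R/4T\mathbb Z$, consider the geodesic from the origin which follows the flow over $[p-t,p+t]$. Let $S_0,C_0,D_0$ be the Jacobi functions at $bp$, and put
$$\Delta=1-k^2S^2S_0^2=C_0^2+D^2S_0^2=D_0^2+k^2C^2S_0^2.$$
Define an angle $\psi$ by $\cos\psi=C_0/\sqrt\Delta$ and $\sin\psi=DS_0/\sqrt\Delta$. Then
\begin{equation}
\label{Theta}
\Theta:=\frac{d\psi}{dp}=\frac{\sigma D_0}\Delta
=\sqrt{(\sigma^2-\delta^2\sin^2\psi)(1+N^2\sin^2\psi)}.
\end{equation}

\begin{lemma}[Ellipse]
Let {\rm dist} be the distance from the origin. At the endpoint of this geodesic,
$$\beta=Y\cos\psi,\qquad \nu=N\sin\psi,\qquad
\cosh(z/2)\,\partial_\alpha{\rm dist}=\Theta.$$
\end{lemma}

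\startproof
A subscript $\pm$ denotes the value at time $p\pm t$. We use the addition formulas for sn, cn, dn and for $\int{\rm dn}^2$. See [{\bf DLMF}, \S22.8 and \S22.16]. They give
$$u_\pm=\frac{\sigma D_0-\delta C_0}{2(1\mp kSS_0)},\qquad
v_\pm=\frac{\sigma D_0+\delta C_0}{2(1\pm kSS_0)},$$
\begin{equation}
\label{addition}
w_+-w_-=\frac{2wC_0D_0}\Delta,\qquad P_+-P_-=2P-2mw\sin^2\psi.
\end{equation}
Since $e^z=u_+/u_-$, we have $\tanh(z/2)=kSS_0$. So $\cosh(z/2)=1/\sqrt\Delta$ and $\nu=N\sin\psi$. Set
$$\bar u=\sqrt{u_+u_-}=\frac{\sigma D_0-\delta C_0}{2\sqrt\Delta},\qquad
\bar v=\sqrt{v_+v_-}=\frac{\sigma D_0+\delta C_0}{2\sqrt\Delta}.$$
Then $\bar u\bar v=c$. With integrals taken over $[p-t,p+t]$, we have $xe^{-z/2}=\bar u^{-1}\int u^2$ and $ye^{z/2}=\bar v^{-1}\int v^2$. Hence
$$\beta=\frac{\sigma D_0(w_+-w_-)-\delta C_0(P_+-P_-)}{4c\sqrt\Delta}
=\frac{\sigma w-\delta P}{2c}\cos\psi.$$
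The last step uses $D_0^2/\Delta+m^2\sin^2\psi=1$.

Finally, $d({\rm dist})=u_+e^{-z}dx+v_+e^zdy+w_+dz$ and $\partial_\alpha=e^{z/2}\partial_x+e^{-z/2}\partial_y$. So $\partial_\alpha{\rm dist}=\bar u+\bar v=\sigma D_0/\sqrt\Delta$.
\endproof

\subsection{Integrating over the Ellipses}

Define
$$I_0=\int_0^{\pi/2}\frac{\cos^2\psi}\Theta\,d\psi,\qquad
I_1=\int_0^{\pi/2}\frac{\sin^2\psi}\Theta\,d\psi.$$

\begin{theorem}[Area Formula]
\label{area}
We have $\ell_0>0$ on $\Omega$. For every $r=2t>0$,
$$A_r=64\int_0^{c(t)}J\,dc,\qquad J=YN(\ell_0I_0+\ell_1I_1).$$
Moreover
\begin{equation}
\label{I}
I_0+I_1=T,\qquad mwI_1=TP(t)-tP(T).
\end{equation}
\end{theorem}

\startproof
The gradient of dist is a unit vector, so the area element of the sphere is the volume element divided by $d({\rm dist})$. By the Ellipse Lemma it equals
$$\frac{4|d\beta\wedge d\nu|}\Theta
=\frac{4YN\,|\ell_0\cos^2\psi+\ell_1\sin^2\psi|}\Theta\,dc\,d\psi.$$
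By Theorem \ref{cut} and the comments after it, $(c,\psi)$ parametrizes a quarter of the sphere diffeomorphically, up to a null set. In particular this density never vanishes. Since $\ell_1>0$, we get $\ell_0>0$. The formula for $A_r$ follows on integrating over the $4$ quadrants of $\psi$ and the $4$ quarters of the sphere.

The first identity in Equation \ref{I} holds because $d\psi/\Theta=dp$. For the second, average the last identity in Equation \ref{addition} over a period in $p$. The left side averages to $2tP(T)/T$, and $\sin^2\psi$ averages to $I_1/T$.
\endproof

\section{Monotonicity}

\subsection{A Differential Form}

Define
$$\gamma=\coth t,\qquad g_0=\gamma-\frac{Y'}Y,\qquad
g_1=\gamma-\frac{N'}N,\qquad B=g_1\ell_0-g_0\ell_1.$$
Put $\widehat Y=Y/\sinh t$ and $\widehat N=N/\sinh t$, and consider the $1$-form
$$\varpi=-I_0\widehat N\,d\widehat Y-I_1\widehat Y\,d\widehat N
=\widehat Y\widehat N\sum_{i=0}^1I_i\,(g_i\,dt+\ell_i\,dc).$$
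By the Area Formula, its integral over the slice of $\Omega$ at $t$ is
\begin{equation}
\label{slice}
\frac{A_r}{64\sinh^2t}=\frac{A_r}{32(\cosh r-1)}.
\end{equation}
Its derivative is $d\varpi=\widehat Y\widehat NM\,dt\wedge dc$, where
$$M=(I_1-I_0)B+\sum_{i=0}^1(\ell_iI_i'-g_i\dot I_i).$$

Our goal is to show that $M>0$. Write $\mu=\sin^2\psi$ and $\Pi=(1-\mu)\sigma^2+4c\mu$, so that $\Theta^2=\Pi(1+\mu N^2)$. Introduce the positive numbers
$$W_i=\int_0^{\pi/2}\frac{\mu^i(1-\mu)^{2-i}}{\Pi\Theta}\,d\psi\quad(i=0,1,2),\qquad
W_3=\int_0^{\pi/2}\frac{\mu(1-\mu)N^2}{(1+\mu N^2)\Theta}\,d\psi.$$
Integrating the $\psi$-derivative of $\sin\psi\cos\psi/\Theta$ over $[0,\pi/2]$ gives the relation
\begin{equation}
\label{W}
\sigma^2W_0=4cW_2+W_3.
\end{equation}

\begin{lemma}
\label{M}
We have $M=q_0W_0+q_1W_1+q_2W_2+q_3W_3$, where
\begin{align*}
q_0&=\sigma\delta w\ell_0+g_0\sigma\dot\sigma,&
q_1&=D^2g_1+2g_0+\delta^2B,\\
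q_2&=2g_1-4c\gamma\ell_1w^2/b^2,&
q_3&=\gamma(D^2\ell_1-\ell_0).
\end{align*}
\end{lemma}

\startproof
Let $\ell=(1-\mu)\ell_0+\mu\ell_1$ and $g=(1-\mu)g_0+\mu g_1$. Integration by parts gives $I_1-I_0=\int2\mu(1-\mu)\partial_\mu(1/\Theta)\,d\psi$. Hence
$$M=\int_0^{\pi/2}{\cal D}(1/\Theta)\,d\psi,\qquad
{\cal D}=\ell\,\partial_t-g\,\partial_c+2\mu(1-\mu)B\,\partial_\mu.$$
Since $g\ell_1-\ell g_1=-(1-\mu)B$, we have ${\cal D}(\mu N^2)=2\gamma\ell\mu N^2$. Therefore
\begin{align*}
\Pi\Theta\,{\cal D}(1/\Theta)={}&(1-\mu)\ell\sigma\delta w
+g\big((1-\mu)\sigma\dot\sigma+2\mu\big)\\
&+\mu(1-\mu)\delta^2B-\gamma\ell\,\Pi\frac{\mu N^2}{1+\mu N^2}.
\end{align*}
In the last term substitute $\ell=D^2\ell_1(1+\mu N^2)-(1-\mu)(D^2\ell_1-\ell_0)$. The second summand produces $q_3W_3$, and the first produces $-\gamma\ell_1\mu\Pi w^2/b^2$.

Apart from the $q_3$ term, we now have a quadratic form in $1-\mu$ and $\mu$. Its outer coefficients are $q_0$ and $q_2$. Its middle coefficient is
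$$2g_0+\delta^2B+\big(\ell_1\sigma\delta w+g_1\sigma\dot\sigma-\gamma\ell_1D^2w^2\big).$$
The bracket equals $D^2g_1$, by Equation \ref{sdot} and $\sigma\delta w=D^2w^2(\gamma-g_1)$.
\endproof

\subsection{The Proof Modulo Signs}

We prove the next result in \S5.

\begin{lemma}[Sign]
At early points, $q_0,q_1,q_2\geq0$ and $q_3>0$. At late points, with $f=-m$,
$$q_0\geq-\sigma^2fw\ell_0,\qquad q_1>0,\qquad
q_2\geq4cfw\ell_0,\qquad q_3\geq fw\ell_0.$$
\end{lemma}

It follows that $M>0$ on all of $\Omega$. At early points this is immediate. At late points Equation \ref{W} gives $M\geq q_1W_1$.

Now take $0<t_1<t_2$ and a small $c_0>0$. Apply Green's Theorem to $\varpi$ on the region $t_1\leq t\leq t_2$, $c_0\leq c\leq c(t)$. The functions $Y/a$ and $N/a$ are smooth up to the top edge, and $a\,da=-dc$, so $\varpi$ is smooth there. The restriction of $\varpi$ to the top edge is zero, because that edge consists of arcs on which $a=0$ or $N=0$.

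On the bottom edge $g_i=O(c_0)$, because $Y=N=\sinh t$ at $c=0$. Also $I_i\leq T(c_0)=O(\log(1/c_0))$. So the contribution of the bottom edge tends to $0$ with $c_0$. By Equation \ref{slice},
$$\frac{A_{2t_2}}{\cosh2t_2-1}-\frac{A_{2t_1}}{\cosh2t_1-1}
=32\int_{t_1}^{t_2}\int_0^{c(t)}\widehat Y\widehat NM\,dc\,dt>0.$$
This is the monotonicity. The limit at $0$ is $8\pi$ because $A_r\sim4\pi r^2$. The limit at $\infty$ is $4\pi^2$ by the Expansion Theorem. This proves the Main Theorem.

\section{The Sign Lemma}

\subsection{Comparison with the Hyperbolic Tangent}

In this chapter $c$ is fixed and $0<t<2T$. Put
$$\omega=w/\epsilon,\qquad \tau=Q/\epsilon^2,\qquad
\Gamma=\gamma\omega,\qquad \rho=|C|/D\in[0,1].$$
From the definitions,
\begin{equation}
\label{norm}
\begin{gathered}
\omega'=CD,\qquad \tau'=1-\omega^2=\frac{C^2+D^2}2\geq|\omega'|,\\
|m|=\frac{a\rho}b,\qquad 1-\rho^2=\frac{4cS^2}{\sigma^2}\leq S^2.
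\end{gathered}
\end{equation}

\begin{lemma}[Comparison]
We have
$$\omega\leq\frac{\tau+\omega}2\leq\tanh t\leq\tau<P.$$
In particular $\Gamma\leq1\leq\gamma\tau\leq2-\Gamma$.
\end{lemma}

\startproof
From $\omega'\leq1-\omega^2$ we get $\omega\leq\tanh t$. Then $\tau'\geq1-\tanh^2t$, so $\tau\geq\tanh t$. Also $P'=1-w^2>\tau'$.

It remains to bound $F_+$, where $F_\pm=(\tau\pm\omega)/2$. We have
$$F_\pm'=\frac{(D\pm C)^2}4,\qquad F_+'F_-'=c^2\omega^4,\qquad
F_\pm''=\mp(2\omega F_\pm'+4c^2\omega^3).$$
Since $\omega'\leq F_+'$,
$$(F_-'/\omega)'=2F_-'+4c^2\omega^2-F_-'\omega'/\omega^2\geq2F_-'.$$
Integrating from $0$ gives $2F_-\leq F_-'/\omega$. Hence
$$(F_+'+F_+^2)'=2F_+'F_--4c^2\omega^3\leq-3c^2\omega^3\leq0.$$
So $F_+'\leq1-F_+^2$, and $F_+\leq\tanh t$.
\endproof

We record three consequences of our formulas. First, $PQ>\epsilon^2\omega^2=w^2$, so Equation \ref{l0} gives $q_3>0$ everywhere. Second, by Equation \ref{l1},
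\begin{equation}
\label{q2}
q_2/2=\gamma\tau'-m\,(b^2/w-\gamma\tau w).
\end{equation}
Third, the function $H=Yg_0=\gamma Y-Y'$ satisfies
\begin{equation}
\label{H}
\begin{split}
H'+\gamma H=Y-Y''&=(1-w^2)Y-\sigma\delta X\\
&=(2\sigma^2-2c)(Y-N)-2cN.
\end{split}
\end{equation}

\subsection{The Early Points}

Suppose $t\leq T$. On this range $m$ and $\rho$ decrease, and so does $\omega'/\tau'=2\rho/(1+\rho^2)$. Therefore
\begin{equation}
\label{Gamma}
\Gamma\geq\frac\omega\tau\geq\frac{\omega'}{\tau'}=\frac{2\rho}{1+\rho^2}.
\end{equation}
Lemma \ref{ratio} and the identity $Y+mX=2N$ give
\begin{equation}
\label{YN}
Y\geq\frac{2N}{1+\rho}\geq N.
\end{equation}

\begin{lemma}
\label{early1}
At early points $\delta^2\ell_1\leq2$, $\sigma\dot\sigma\leq2$, and $Y\ell_0\geq w/(2a^2\sigma)$.
\end{lemma}

\startproof
We have $2c(2N-\widetilde Y)=\delta(Q-mw)\geq0$, because $Q\geq\epsilon w$ and $m\leq\epsilon$. So $\ell_1\leq2/(a^2\sigma^2)$. This gives $\delta^2\ell_1\leq2$, and by Equation \ref{sdot} it gives $\sigma\dot\sigma\leq D^2+2S^2/b^2=1+S^2\leq2$.

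For the last bound we use Equation \ref{l0prime}. Since $m$ decreases, $P-2ct=\int_0^tmw'\geq mw$. Also $X\widetilde Y\geq Y^2\geq N^2\geq b^2mN^2$. Hence
$$(Y\ell_0/\sigma)'\geq\frac{m(1+N^2)}{a^2}\geq\frac{m(1+2N^2)}{2a^2}
=\Big(\frac w{2a^2\sigma^2}\Big)'.$$
Both functions being differentiated vanish at $t=0$.
\endproof

\begin{lemma}
\label{early2}
At early points $H\geq-\kappa$, where $\kappa=c\delta N^2/a^2=\delta(1-\rho^2)/4$.
\end{lemma}

\startproof
We compute $\kappa'=cN(2\rho^2-S^2)$. By Equation \ref{Gamma},
$$\gamma\kappa=cN\Gamma\rho\geq cN\frac{2\rho^2}{1+\rho}.$$
Equation \ref{YN} says that $Y-N\geq N(1-\rho^2)/(1+\rho)^2$. So Equations \ref{H} and \ref{norm} give
$$\frac{(H+\kappa)'+\gamma(H+\kappa)}{cN}\geq
\frac{8S^2-2(1-\rho^2)}{(1+\rho)^2}-2+2\rho^2-S^2+\frac{2\rho^2}{1+\rho}.$$
The right side increases with $S^2$, and $S^2\geq1-\rho^2$. Hence it is at least
$$\frac{3\rho^3+5\rho^2-9\rho+3}{1+\rho}
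=\frac{3\rho(\rho-0.6)^2+(8.6\rho^2-10.08\rho+3)}{1+\rho}.$$
This is positive, since $10.08^2<4\times8.6\times3$. Thus $(H+\kappa)\sinh t$ increases from its initial value $0$.
\endproof

Now we can check the signs at early points. By the last two lemmas,
$$Yq_0\geq\frac{\delta w^2}{2a^2}-2\kappa
=\frac{\delta w^2}{2a^2}\Big(1-\frac{4c}{\sigma^2}\Big)\geq0.$$
Next, $g_1=\epsilon(\Gamma-\rho)/w\geq\epsilon\rho(1-\rho^2)/(2w)$ by Equation \ref{Gamma}. This says that $D^2g_1\geq2\kappa/N$. Also $g_0\geq-\kappa/Y\geq-\kappa/N$. Therefore
$$q_1=g_1(D^2+\delta^2\ell_0)+g_0(2-\delta^2\ell_1)\geq0.$$
Finally, $\gamma\tau\geq1$ and Equation \ref{q2} give $q_2/2\geq\gamma\tau'-\omega'/\omega$. This is non-negative by Equation \ref{Gamma}.

\subsection{The Late Points}

Suppose $t>T$, so that $f=-m=a\rho/b$.

\begin{lemma}
\label{late}
At late points $(1+af)\ell_0\leq D^2\ell_1$.
\end{lemma}

\startproof
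Let $Z=\sqrt{1-\omega'}$ on $[0,2T]$. Then $Z(0)=0$ and $(Z^2)'=2\omega P'$. We have $P\geq\tau\geq\omega$ and $b^2\tau'=b^2-S^2\geq P'$. So $P^2$ and $b^2\tau^2$ grow at least as fast as $Z^2$. That is,
$$P\geq Z,\qquad Q\geq a^2bZ.$$
At a late point $Z^2=1+\rho D^2$. Hence
$$Z^2-S^2=\rho(1+\rho)D^2,\qquad S^2+\rho Z^2=1+\rho.$$
Since $m<0$, the right side of Equation \ref{l0} increases with $P$ and with $Q$. Inserting the lower bounds, and using $bZ^2-S^2\geq b(Z^2-S^2)$, we get
$$1-\frac{\ell_0}{D^2\ell_1}
\geq\frac{af(1+\rho)}{(S+\rho Z/b)(S+a^2\rho Z)}
\geq\frac{af(1+\rho)}{(S+\rho Z)(S+afZ)}.$$
The second step uses $1/b+a^2\leq1+a^2/b$. By Cauchy--Schwarz, $S+\rho Z\leq1+\rho$. Since $S\leq1$ and $0\leq af\leq\rho$, linear interpolation gives $S+afZ\leq1+af$. So the last fraction is at least $af/(1+af)$.
\endproof

We now treat the four functions in turn.
\newline
\newline
{\bf The bound on $q_0$:} Lemma \ref{early2} gives $H(T)\geq0$. For $t>T$ we have $H'+\gamma H>0$ by Equation \ref{H}, because $\delta<0$. So $g_0\geq0$, and $q_0\geq\sigma\delta w\ell_0=-\sigma^2fw\ell_0$.
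\newline
\newline
{\bf The bound on $q_3$:} By Lemma \ref{late}, $q_3\geq af\ell_0\geq fw\ell_0$.
\newline
\newline
{\bf The bound on $q_2$:} The Comparison Lemma gives $\gamma\tau w\leq(2-\Gamma)\Gamma\leq1$. So Equation \ref{q2} gives $q_2/2\geq\tau'+2cf$. The same lemma gives $\omega+f\epsilon\tau\leq\omega+f(2-\omega)\leq1+f$. By Lemma \ref{late} and Equation \ref{l1},
$$2cfw\ell_0\leq|\omega'|\,\frac{\omega+f\epsilon\tau}{1+af}
\leq|\omega'|\big(1+(1-a)f\big)\leq\tau'+2cf.$$
Here we used $|\omega'|\leq\tau'\leq1$ and $1-a\leq2c$.
\newline
\newline
{\bf The bound on $q_1$:} Equations \ref{bracket} and \ref{l1}, together with $\ell_0>0$, give
$$2ca^2wB\geq a^2\frac XY+f\frac{\widetilde Y}Y-\gamma(w+fQ).$$
We know that $X\geq Y$. We also have $\widetilde Y/Y=(w+fQ)/(w+fP)\geq a^2$, because $Q-a^2P=2c\int_0^t\delta^2\geq0$. Since $f\leq a/b$,
$$\frac{2ca^2w}{\delta^2}D^2g_1=\frac{2ca^2(\gamma w+b^2f)}{b^2f^2}
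\geq2c\gamma w+2c\epsilon.$$
Add these estimates, and use $g_0\geq0$, $\gamma w=\epsilon\Gamma$ and $\gamma Q\leq\epsilon^2(2-\Gamma)$. We get
$$\frac{2ca^2w}{\delta^2}\,q_1\geq2c\epsilon+a^2(1+f)-a^2\epsilon\Gamma-f\epsilon^2(2-\Gamma).$$
The right side is non-increasing in $\Gamma$, since $f\epsilon\leq a^2$. At the largest possible value $\Gamma=1$, it equals $a^2(1-\epsilon)+2c(\epsilon-a^2f)>0$.

This completes the proof of the Sign Lemma.

\section{Asymptotics}

\subsection{Notation}

In this chapter $t$ is large and $0<c<c(t)$, so $c$ is small. All implied constants are absolute. Put
$$h=e^{-2t},\qquad s=2T-t,\qquad \lambda=e^{t-s},\qquad
R=\frac{\lambda^2}{(1+\lambda)^2},\qquad \eta=cT+th.$$
Note that $t<2T$ and $e^{-2s}=h\lambda^2<1$. As $t\to\infty$, the number $\eta$ tends to $0$ uniformly in $c$. We write $F_1\approx F_2$ for $F_1=F_2(1+O(\eta))$.

For $0\leq p\leq T$ we have
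\begin{equation}
\label{wtanh}
a\tanh p\leq w(p)\leq\tanh p.
\end{equation}
The upper bound follows from the Comparison Lemma. The lower bound follows from $S'=bCD\geq1-S^2$. Since $v'=-vw$ and $v(0)=1+O(c)$, we get
\begin{equation}
\label{sech}
u(2T-p)=v(p)=\frac{1+O(cT)}{\cosh p},\qquad 0\leq p\leq T.
\end{equation}
As $v(T)=\sqrt c$, it follows that
\begin{equation}
\label{cT}
c=4e^{-2T}(1+O(cT))=4h\lambda(1+O(cT)).
\end{equation}

\subsection{The Integrand}

\begin{lemma}
\label{coeff}
We have $c^2YN\ell_1\approx R$ and
$$c^2YN\ell_0=(1-\tanh s)(\tanh s+O(\eta)).$$
\end{lemma}

\startproof
Equations \ref{sech} and \ref{cT}, with $uv=c$, give
\begin{equation}
\label{UV}
V\approx1,\qquad U\approx1-\tanh s,\qquad
\frac vu\approx\frac{(1+e^{-2s})^2}\lambda=\frac1\lambda+O(c).
\end{equation}
Here is the check for $U$. If $t\leq T$, then $U\approx c^2\int_0^t\cosh^2\approx2e^{-2s}$, and $e^{-2s}=O(c)$. If $t\geq T$, then
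$$U=U(T)+\int_s^Tv^2\approx(1-\tanh T)+(\tanh T-\tanh s).$$

The same formulas show that at every time $p\in[0,t]$ we have $U=O(u^2)$ and $V=1+O(cT+e^{-2p})$. So at time $p$, each of $vX$, $vY$, $v\widetilde Y$ is $1+O(cT+e^{-2p})$. Taking $p=t$ and using Equation \ref{l1},
$$c^2YN\ell_1=\frac{c^2Y\widetilde Y}{a^2\sigma^2}\approx\frac{u^2}{(u+v)^2}\approx R.$$

Since $v(p)^{-2}=O(e^{2p})$, the right side of Equation \ref{l0prime} at time $p$ is $v^{-2}(1+O(cT))+O(1)$. Integrating gives
$$c^2Y\ell_0/\sigma=U(1+O(cT))+O(c^2t)\approx U,$$
because $c^2/U=O(h)$. Now multiply by $w=V-U=\tanh s+O(\eta)$.
\endproof

\begin{lemma}
\label{I1}
Let $\Phi=(t-T)\coth(t-T)$. Then
$$I_1=\Phi-s(\coth s-1)+O(T\eta).$$
\end{lemma}

\startproof
First, $m\approx\tanh(T-t)$. For $|t-T|\geq1$ this follows from Equation \ref{UV}. For $|t-T|\leq1$ it follows from $m=\tanh\int_t^Tw$, as $w=1+O(c)$ on that range. Next, Equation \ref{wtanh} gives $P(p)=\tanh p+O(cp)$ for $p\leq T$. We now apply Equation \ref{I} in three cases.
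\begin{itemize}
\item If $t\leq T-1$, then $mI_1=T-t+O(T\eta)$.
\item If $|t-T|\leq1$, then
$$mwI_1=(T-t)P(T)-T\int_t^T(1-w^2)\approx T-t.$$
\item If $t\geq T+1$, then $P(t)=2P(T)-P(s)$ and $w(t)=w(s)$. So
$$-mI_1=\frac{TP(s)-sP(T)}{w(s)}=(t-T)-s(\coth s-1)+O(T\eta).$$
\end{itemize}
Divide by $m$, using continuity at $t=T$. In the first two cases $s(\coth s-1)=O(cT)$, so this term may be inserted. In the third case
$$s(\coth s-1)(\coth(t-T)-1)=O(Te^{-2s}/\lambda)=O(cT).$$
This gives the result in all cases.
\endproof

Since $I_0=T-I_1$, we also have $I_0=s\coth s-(\Phi-(t-T))+O(T\eta)$. To combine the two lemmas, note that $0<I_0,I_1<T$ and
$$\Phi-(t-T)=O\Big(\frac T{1+\lambda}\Big),\qquad 1-R=O\Big(\frac1{1+\lambda}\Big),$$
$$e^{-2s}=O(R),\qquad \frac{e^{-2s}}{1+\lambda}=Rh(1+\lambda)=O(R\eta).$$
Therefore
$$c^2J=R\Phi-s(\coth s-1)+s(1-\tanh s)+O(RT\eta).$$
This simplifies to
\begin{equation}
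\label{J}
c^2J=\frac{\lambda^2\log\lambda}{2(\lambda^2-1)}-\frac{4s}{e^{4s}-1}+O(RT\eta).
\end{equation}

\subsection{The End of the Proof}

The two main terms of Equation \ref{J} are $O(RT)$. They have bounded logarithmic derivatives with respect to $\log\lambda$ and $s$ respectively. So, by Equation \ref{cT}, Equation \ref{J} stays true if we redefine
$$\lambda=\frac c{4h},\qquad s=\log(4/c)-t.$$
With these definitions $dc/c^2=d\lambda/(4h\lambda^2)=-e^{s+t}ds/4$.

Equation \ref{cT} also gives $c(t)=4e^{-t}+O(te^{-2t})$. Near this endpoint the main terms of $J$ are $O(te^{2t})$. So we may stop their integrals at $c=4e^{-t}$, at a cost of $O(t^2)$.

For the error term we have $T\eta=O(T^2h(1+\lambda))$ and $T=O(t+|\log\lambda|)$. Its contribution to the Area Formula is therefore
$$O\bigg(\int_0^{2e^t}\frac{(t+|\log\lambda|)^2}{1+\lambda}\,d\lambda\bigg)=O(t^3).$$
Hence
$$A_r=8e^{2t}\int_0^{e^t}\frac{\log\lambda}{\lambda^2-1}\,d\lambda
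-64e^t\int_0^\infty\frac{se^s}{e^{4s}-1}\,ds+O(t^3).$$
Over $(0,\infty)$ the first integral equals $2\sum_{n\geq0}(2n+1)^{-2}=\pi^2/4$. Its tail beyond $e^t$ is $(t+1)e^{-t}+O(te^{-3t})$. The second integral equals $\sum_{n\geq1}(4n-1)^{-2}=\pi^2/16-G/2$. Setting $t=r/2$, we obtain
$$A_r=2\pi^2e^r-(4r+8+4\pi^2-32G)\,e^{r/2}+O(r^3).$$
This proves the Expansion Theorem, and with it the Main Theorem.

\section{References}

\noindent
[{\bf CMST}] R. Coulon, E. A. Matsumoto, H. Segerman and S. J. Trettel, {\it Ray-marching Thurston geometries}, arXiv:2010.15801 (2020).

\medskip\noindent
[{\bf CS}] M. P. Coiculescu and R. E. Schwartz, {\it The spheres of Sol}, Geom. Topol. {\bf 26} (2022); arXiv:1911.04003.

\medskip\noindent
[{\bf DLMF}] {\it NIST Digital Library of Mathematical Functions}, Chapter 22, Jacobian Elliptic Functions.

\medskip\noindent
[{\bf F}] K. Fujiwara, {\it Counterexamples to Hardy--Littlewood maximal inequalities on solvable groups}, arXiv:2610.08121 (2026).

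\medskip\noindent
[{\bf G}] M. Grayson, {\it Geometry and Growth in Three Dimensions}, Ph.D. thesis, Princeton University (1983).

\medskip\noindent
[{\bf GL}] R. Garcia-Lara, {\it Volume entropy of a family of rank one, split-solvable Lie groups of Abelian type}, arXiv:2410.10631 (2024).

\medskip\noindent
[{\bf S}] R. E. Schwartz, {\it On Area Growth in Sol}, arXiv:2004.10622 (2020).

\medskip\noindent
[{\bf T1}] M. Troyanov, {\it L'horizon de SOL}, Exposition. Math. {\bf 16} (1998), 441--479.

\medskip\noindent
[{\bf T2}] M. Troyanov, {\it The Choreography of Geodesics in SOL}, arXiv:2601.03726 (2026).

\end{document}
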